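\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pp}[1]{\langle #1\rangle}
\let\epsilon\varepsilon
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{The Minkowski equalities of pseudo effective divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when equality holds in the Minkowski inequality, and in each separate Khovanskii--Teissier inequality, for two arbitrary pseudo effective divisors on a projective variety over an arbitrary field.
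\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $d\ge2$ over a field $k$, and let $\cX$ be the system of its birational models. Pseudo effective $\RR$-Cartier divisors $D_1,\ldots,D_p$ have a positive intersection product $\pp{D_1\cdots D_p}$ (\cite{BFJ}, \cite{C1}). It lies in the space $L^{d-p}(\cX)$ of $(d-p)$-multilinear forms on $N^1(\cX)$, and $\pp{D^d}=\vol(D)$. The numbers $s_i=\pp{D_1^iD_2^{d-i}}$ satisfy the Khovanskii--Teissier inequalities
\begin{equation}\label{KT}
s_i^2\ge s_{i-1}s_{i+1}\qquad(1\le i\le d-1).
\end{equation}
Cutkosky \cite[Theorem 1.1]{C2} proved that big divisors satisfy
$$
\vol(D_1+D_2)^{1/d}=\vol(D_1)^{1/d}+\vol(D_2)^{1/d}
$$
exactly when $\pp{D_1}$ and $\pp{D_2}$ are proportional. In characteristic zero he showed that this is also the condition for all the inequalities (\ref{KT}) to be equalities at once \cite[Theorem 1.3]{C2}. We remove the assumptions of bigness and of characteristic zero, and we treat the inequalities (\ref{KT}) one at a time.

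New equality cases then appear. Given a positive product $\Psi$, call $N\in L^{d-1}(\cX)$ \emph{$\Psi$-null} if $N$ is pseudo effective and $N\cdot\Psi=0$. (So that the product is defined, $N$ is required to be a difference of nef forms; see Definition \ref{null}.) For example, an effective Cartier divisor which a semiample $D$ contracts to dimension less than $p$ is $\pp{D^p}$-null. For the empty product, only $0$ is null.

The volume of a divisor which is not big is zero, so we state the Minkowski equality for the mixed volumes of every order $m\ge 2$.

\begin{Theorem}\label{ThmA}
Let $X$ be a $d$-dimensional projective variety over any field, let $2\le m\le d$ and $r=d-m$, and let $D_1,D_2,L_1,\ldots,L_r$ be pseudo effective $\RR$-Cartier divisors. Put $\Lambda=\pp{L_1\cdots L_r}$ and $V(D)=\pp{D^mL_1\cdots L_r}$. Suppose that $V(D_1+D_2)>0$. Then
\begin{equation}\label{Mink}
V(D_1+D_2)^{1/m}\ge V(D_1)^{1/m}+V(D_2)^{1/m},
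\end{equation}
and the following are equivalent.
\begin{enumerate}
\item[1)] Equality holds in {\rm(\ref{Mink})}.
\item[2)] There are $t_1,t_2\ge0$ with $t_1+t_2=1$ such that, for $n=1,2$,
$$
\pp{D_nL_1\cdots L_r}=t_n\pp{(D_1+D_2)L_1\cdots L_r}\quad\mbox{in }L^{m-1}(\cX).
$$
\end{enumerate}
If the $L_a$ are big, or more generally if
\begin{equation}\label{hyp}
\pp{(D_1+D_2)^{m-2}L_a^2L_1\cdots L_r}>0\quad\mbox{for }1\le a\le r,
\end{equation}
then they are also equivalent to
\begin{enumerate}
\item[3)] There are $t_1,t_2\ge0$ with $t_1+t_2=1$ such that $\pp{D_n}-t_n\pp{D_1+D_2}$ is a difference of two $\Lambda$-null classes, for $n=1,2$.
\end{enumerate}
\end{Theorem}

If $V(D_1+D_2)=0$, both sides of (\ref{Mink}) vanish. The case $m=d$ with $D_1,D_2$ big is the theorem of Cutkosky, which extends work of Boucksom, Favre and Jonsson \cite{BFJ} and of Lehmann and Xiao \cite{LX}. Without (\ref{hyp}), statement 1) need not imply 3) (Example \ref{Ex2}). In that case we have the criterion 2), but we do not obtain a description by divisors.

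Our principal result settles each of the inequalities (\ref{KT}) for all pairs of pseudo effective divisors. When $s_i=0$ equality is automatic, and the next theorem covers every other case.

\begin{Theorem}\label{ThmB}
Let $X$ be a $d$-dimensional projective variety over any field, and let $D_1,D_2$ be pseudo effective $\RR$-Cartier divisors. Fix $1\le i\le d-1$ with $s_i>0$. Then $s_i^2=s_{i-1}s_{i+1}$ if and only if there is $c>0$ such that
$$
\pp{D_1}-c\pp{D_2}=N_1-N_2,
$$
where $N_1$ is $\pp{D_1^{i-1}}$-null and $N_2$ is $\pp{D_2^{d-i-1}}$-null.
\end{Theorem}

The closest earlier result is due to Hu \cite[Corollary 1.11]{Hu}, who proved a conjecture of Shenfeld--van Handel \cite{SvH} and Hu--Xiao \cite{HX}. For nef classes on a smooth complex projective variety, he showed that equality holds exactly when $D_1-cD_2$ is a combination of prime divisors killed by $D_1^{i-1}D_2^{d-i-1}$. A related splitting of the kernel of this product is \cite[Theorem 1.9]{Hu}. Those proofs use Hodge theory on a fixed complex variety, whereas $\pp D$ need not be determined on any one model. In convex geometry, the equality cases of the Alexandrov--Fenchel inequality were found by Shenfeld and van Handel \cite{SvH} for polytopes and by Xiong and Zou \cite{XZ} in general. For $i=d-1$ we have $N_2=0$, and Theorem \ref{ThmB} is the analogue of Bol's theorem on tangential bodies \cite{Bol}.

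On a nonsingular variety the theorems have consequences in $N^1(X)$ itself. Write $P_\sigma(D)$ for the positive part of the $\sigma$-decomposition, and ${\rm Mov}(X)$ for the interior of the movable cone.

\begin{Corollary}\label{CorC}
Let $X$ be nonsingular over any field, let $H$ be ample, and let $D_1,D_2$ be pseudo effective.
\begin{enumerate}
\item[1)] Suppose in Theorem \ref{ThmA} that the $L_a$ are ample. Then equality holds in {\rm(\ref{Mink})} if and only if $P_\sigma(D_n)\equiv t_nP_\sigma(D_1+D_2)$ for $n=1,2$, with $t_n\ge0$ and $t_1+t_2=1$.
\item[2)] Suppose that $D_1,D_2$ are nef and $s_i>0$. Then $s_i^2=s_{i-1}s_{i+1}$ if and only if $D_1-cD_2\equiv E_1-E_2$, with $c>0$ and effective $\RR$-divisors $E_1,E_2$ such that $E_1D_1^{i-1}H^{d-i}=E_2D_2^{d-i-1}H^i=0$.
\item[3)] Suppose that $D_1\in{\rm Mov}(X)$ and $s_i^2=s_{i-1}s_{i+1}>0$ for one $i$. Then $s_j^2=s_{j-1}s_{j+1}$ for $1\le j\le i$. If also $D_2\in{\rm Mov}(X)$, then $D_1$ and $D_2$ are proportional in $N^1(X)$.
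\end{enumerate}
\end{Corollary}

For big divisors, let $s(D_1,D_2)$ be the largest $s$ with $\pp{D_1}\ge s\pp{D_2}$.

\begin{Theorem}\label{ThmD}
Let $D_1,D_2$ be big $\RR$-Cartier divisors on a $d$-dimensional projective variety over any field. Then
$$
s_{d-1}^{\frac d{d-1}}-s_ds_0^{\frac1{d-1}}\ge\Big(s_{d-1}^{\frac1{d-1}}-s(D_1,D_2)\,s_0^{\frac1{d-1}}\Big)^d,
$$
and the following are equivalent.
\begin{enumerate}
\item[1)] $s_i^2=s_{i-1}s_{i+1}$ for all $0<i<d$.
\item[2)] $s_is_{d-i}=s_0s_d$ for some $0<i<d$.
\item[3)] $s_i^d=s_0^{d-i}s_d^i$ for some $0<i<d$.
\item[4)] $\vol(D_1+D_2)^{1/d}=\vol(D_1)^{1/d}+\vol(D_2)^{1/d}$.
\item[5)] $\pp{D_1}$ and $\pp{D_2}$ are proportional.
\end{enumerate}
\end{Theorem}

In characteristic zero this is \cite[Theorems 1.3 and 1.4]{C2}; see also \cite[Theorem 3.6]{DF}.

Theorem \ref{ThmD} and the equivalence of 1) and 2) in Theorem \ref{ThmA} need only the approximation result of Section \ref{Sec2}. The other statements rest on Theorem \ref{stab}, a stability estimate for the Hodge index inequality. Its constant depends neither on the variety nor on the field, so it can be applied on a sequence of alterations. We prove it by induction, cutting with a generic hyperplane. To lift effective divisors from the hyperplane section we use an inequality of Siu type for classes which are not nef, proved in Section \ref{Sec3}.

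Some of the devices have precedents. Summing the Hodge inequalities of prime divisors goes back to \cite{SvH} and \cite{HX}, and is used near equality in \cite{XZ}. Induction on hypersurfaces is used for semiample classes in \cite{Hu}. In characteristic zero, the Diskant inequality is used to obtain uniform convergence of b-divisor classes in \cite{DF} and \cite{JW}.

\section{Preliminaries}\label{Sec2}

Varieties are integral and projective over a field, and nonsingular means regular. We write intersection products by juxtaposition and omit pullbacks from the notation. We write $x\le y$ when $y-x$ is pseudo effective. Products of nef classes are increasing in each factor for this order. The space $L^p(\cX)$ has the topology of pointwise convergence. A form is pseudo effective if its restriction to each model is a limit of effective real $p$-cycles. These forms make up a closed cone containing no line, and they are nonnegative on nef classes.

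\subsection{Intersection numbers and volumes}
We recall four results, all valid over any field.

\emph{The Hodge index theorem} (\cite[Section 7]{Kl}, \cite[Section 6]{C1}, \cite[proof of Lemma 2.1]{C2}). If $\Theta$ is a product of $d-2$ nef classes and $h$ is nef with $h^2\Theta>0$, then
\begin{equation}\label{Hodge}
e(x,y)=\frac{(xh\Theta)(yh\Theta)}{h^2\Theta}-xy\Theta\quad\mbox{is positive semidefinite.}
\end{equation}
If $L$ is an ample rational class and $xL^{d-1}=x^2L^{d-2}=0$, then $x=0$ in $N^1(X)$. By the Cauchy--Schwarz inequality for $e$, nef classes $x,y,h$ satisfy
\begin{equation}\label{rev}
(xy\Theta)(h^2\Theta)\le2(xh\Theta)(yh\Theta).
\end{equation}

\emph{Positive products} (\cite[Sections 3--5]{C1}, \cite[Section 2]{C2}). For big $D$, the nef classes $M=D-E$, with $E$ an effective $\QQ$-Cartier divisor on a model, form a directed set $\mathcal N(D)$. The product $\pp{D_1\cdots D_p}$ is the limit of the increasing net $M_1\cdots M_p$, where $M_i\in\mathcal N(D_i)$. For pseudo effective $D_i$ it is the limit of $\pp{(D_1+tH)\cdots(D_p+tH)}$ as $t\to0^+$, with $H$ ample. It is homogeneous, increasing and superadditive in each variable, and continuous on the big cone. It is the ordinary product on nef classes, and $\pp{D^d}=\vol(D)$.

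\emph{Differentiability} (\cite[Theorem A]{BFJ}, \cite[Theorem 5.6]{C1}). If $D+t\xi$ is big, then
\begin{equation}\label{diff}
\tfrac{\partial}{\partial t}\vol(D+t\xi)=d\,\pp{(D+t\xi)^{d-1}}\,\xi.
\end{equation}

\emph{The Diskant inequality} (\cite[Theorem F]{BFJ}, \cite[Theorem 6.9]{C1}). Let $A,B$ be nef and big, and let $s(A,B)$ be the largest $s$ with $A\ge sB$. Then
\begin{equation}\label{Disk}
(A^{d-1}B)^{\frac d{d-1}}-(A^d)(B^d)^{\frac1{d-1}}\ge\Big((A^{d-1}B)^{\frac1{d-1}}-s(A,B)(B^d)^{\frac1{d-1}}\Big)^d.
\end{equation}

Two standard facts follow from (\ref{diff}). The first is Siu's inequality for nef $M,L$:
\begin{equation}\label{Siu}
(L^d)\,M\le d\,(ML^{d-1})\,L.
\end{equation}
Indeed, the derivative of $\vol(L-tM)$ is at least $-dML^{d-1}$ as long as this volume is positive. The second is that
\begin{equation}\label{dual}
\mbox{$\xi\in N^1(\cX)$ is pseudo effective if $\xi M^{d-1}\ge0$ for all nef $M\in N^1(\cX)$.}
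\end{equation}
Indeed, $\vol(H+t\xi)$ is then nondecreasing, so $H+t\xi$ is big for all $t\ge0$. In particular the order on $L^{d-1}(\cX)$ extends the order on $N^1(\cX)$.

If $X$ is nonsingular and $\pi:X'\to X$ is birational, then $\pi_*:N^1(X')\to N^1(X)$ is defined, preserves the order and satisfies the projection formula (see \cite[Lemma 2.1]{C2}).

\subsection{Alterations and generic sections}\label{generic}
An alteration is a surjective, generically finite morphism of varieties. Every variety has a nonsingular alteration \cite[Theorem 4.1]{dJ}.

Let $L$ be an ample rational class, and embed $X\subset\PP^\ell$ by a divisor of class $nL$. Let $\cY\subset X\times\check\PP^\ell$ be the universal hyperplane section, which is a projective bundle over $X$. The \emph{generic section} $Y$ is the generic fiber of $\cY\to\check\PP^\ell$. It is a variety of dimension $d-1$ over $k(\check\PP^\ell)$, it dominates $X$, and it is nonsingular if $X$ is. Restriction to $Y$ preserves ample, nef and pseudo effective classes, and
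$$
(x_1\cdots x_{d-1})_Y=n\,(x_1\cdots x_{d-1}L)_X.
$$
By iteration, a product of ample rational classes is represented, up to a positive factor, by a variety over an extension of $k$. We call it a generic complete intersection.

\subsection{Uniform limits of nef classes}
Fix an ample Cartier divisor $H$ on $X$. We say that $x_j\to x$ \emph{uniformly} in $L^{d-1}(\cX)$ if, for each $\epsilon>0$, eventually $-\epsilon H\le x_j-x\le\epsilon H$. This implies pointwise convergence. Let $\cP$ be the convex cone of uniform limits of nef classes of $N^1(\cX)$. It is closed under uniform limits.

A class on an alteration $X'\to X$ defines an element of $L^{d-1}(\cX)$: intersect on a suitable model of $X'$, and divide by $\deg(X'/X)$. Effective divisors give pseudo effective forms. A \emph{nef form} is a pointwise limit of a net of forms defined by nef classes on alterations. Every element of $\cP$ is a nef form.

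A nef form $W$ satisfies $WEM_2\cdots M_{d-1}\ge0$ when $E$ is pseudo effective and the $M_i$ are nef. Suppose that $M_i,M_i'\le tH$ are nef and $-\epsilon H\le M_i-M_i'\le\epsilon H$. Changing one factor at a time gives
\begin{equation}\label{tele}
|WM_1\cdots M_{d-1}-WM_1'\cdots M_{d-1}'|\le(d-1)\,\epsilon\,t^{d-2}\,WH^{d-1}.
\end{equation}
So for $P_1,\ldots,P_p\in\cP$ we may define
$$
WP_1\cdots P_p=\lim WM_1\cdots M_p\in L^{d-1-p}(\cX),
$$
where the nef classes $M_i$ tend uniformly to $P_i$. This product is continuous in the $P_i$ for uniform convergence. It extends linearly to differences $N$ of nef forms, and $NP_1\cdots P_{d-1}\ge0$ if $N$ is pseudo effective. Products of elements of $\cP$ are limits of products of nef classes. They are therefore symmetric, additive and increasing, and they satisfy (\ref{Hodge}) and (\ref{rev}).

\begin{Definition}\label{null}
Let $\Psi$ be a product of $p\le d-1$ elements of $\cP$. An element $N\in L^{d-1}(\cX)$ is \emph{$\Psi$-null} if it is pseudo effective, is a difference of two nef forms, and satisfies $N\Psi=0$ in $L^{d-1-p}(\cX)$.
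\end{Definition}

By continuity, the product of $N\Psi$ with further elements of $\cP$ then vanishes too.

\begin{Lemma}\label{DiskP}
The inequality {\rm(\ref{Disk})} holds for $A,B\in\cP$ with $A^d,B^d>0$. Consequently, if $A^d/B^d$ and $A^{d-1}B/B^d$ tend to $1$, then $s(A,B)$ tends to $1$. Here the variety and the field may vary, with $d$ fixed.
\end{Lemma}

\begin{proof}
Let nef classes $A_j,B_j$ tend uniformly to $A,B$. Applying (\ref{Siu}) to $H$ and $A_j$ and passing to the limit, we find $A\ge\epsilon H$ for some $\epsilon>0$. Hence $(1-o(1))A\le A_j\le(1+o(1))A$, and likewise for $B$. So $s(A_j,B_j)\to s(A,B)$, and (\ref{Disk}) passes to the limit. In the second statement, (\ref{Disk}) gives $\liminf s(A,B)\ge1$, while $s(A,B)^d\le A^d/B^d$.
\end{proof}

When $A\le B$ we have $A^d\le A^{d-1}B\le B^d$, so it suffices that $A^d/B^d\to1$.

\begin{Proposition}\label{unif}
If $D$ is pseudo effective, then $\pp D\in\cP$. For pseudo effective $D_1,\ldots,D_p$ we have $\pp{D_1\cdots D_p}=\pp{D_1}\cdots\pp{D_p}$.
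\end{Proposition}

\begin{proof}
Let $\epsilon>0$, and suppose first that $D$ is big. Along $\mathcal N(D)$ the numbers $M^d$ increase to $\vol(D)>0$. By Lemma \ref{DiskP}, once $M$ is large enough, every $M'\ge M$ in $\mathcal N(D)$ satisfies $M'\le(1+\epsilon)M$. Taking the limit in $M'$ gives $M\le\pp D\le M+\epsilon D$. Thus $\mathcal N(D)$ converges uniformly to $\pp D$.

In general put $P_t=\pp{D+tH}+H$. As $t\to0^+$, the numbers $P_t^d$ decrease to a limit which is at least $H^d$. So $P_u\le P_t\le(1+\epsilon)P_u$ for $0<u<t$, when $t$ is small. Letting $u\to0$ gives $P_0\le P_t\le P_0+\epsilon P_1$. Thus $\pp{D+tH}\to\pp D$ uniformly. The product formula follows from continuity, first for big and then for pseudo effective divisors.
\end{proof}

\begin{Lemma}\label{revL}
Let $P,M,L_1,\ldots,L_r\in\cP$ with $L_a\le M$. Let $\Lambda=L_1\cdots L_r$, and let $\Psi$ be a product of $d-1-r$ elements of $\cP$. If $L_a\Lambda\Psi\ge\delta M^{r+1}\Psi>0$ for all $a$, then $PM^r\Psi\le(2/\delta)^rP\Lambda\Psi$.
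\end{Lemma}

\begin{proof}
Put $\Theta=M^{a-1}L_{a+1}\cdots L_r\Psi$. Then $L_a^2\Theta\ge\delta M^{r+1}\Psi\ge\delta ML_a\Theta$. So (\ref{rev}) with $h=L_a$ gives $PM\Theta\le(2/\delta)PL_a\Theta$. Use this for $a=1,\ldots,r$.
\end{proof}

\section{A Siu inequality for classes which are not nef}\label{Sec3}

\begin{Lemma}\label{restr}
Let $X$ be nonsingular, $D$ big and $F$ a prime divisor. Then $0\le\pp{D^{d-1}}F\le\vol(D|_F)$.
\end{Lemma}

\begin{proof}
The first inequality is clear. For the second we may assume, by continuity, that $D$ is a $\QQ$-divisor. Choose a line bundle $A$ on $F$ such that $A$ and $A+F|_F$ have nonzero sections. For rational $t>0$ and sufficiently divisible $n$,
$$
h^0(nD)-h^0(nD-ntF)\le\sum_{j=0}^{nt-1}h^0(F,nD-jF)\le nt\,h^0(F,nD+ntA).
$$
Hence $\vol(D)-\vol(D-tF)\le d\,t\vol(D|_F+tA)$. Divide by $t$, let $t\to0$, and use (\ref{diff}).
\end{proof}

\begin{Theorem}\label{three}
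Let $X$ be a nonsingular threefold and $L$ an ample rational class. Suppose that $\alpha\in N^1(X)$ satisfies $\alpha LF\ge0$ for all prime divisors $F$. Then
$$
(L^3)\,\alpha\le504\,(\alpha L^2)\,L.
$$
\end{Theorem}

\begin{proof}
We divide all intersection numbers and volumes by $L^3$, so that $L^3=1$.

\emph{Step 1. If $0\le\eta LF\le L^2F$ for all prime divisors $F$, then $\eta\le168L$.}

Let $R$ be the least number with $-RL\le\eta\le RL$. We may assume $R>0$. The Hodge index theorem on $F$ gives
$$
\eta^2F\le(\eta LF)^2/(L^2F)\le L^2F.
$$
So the linear forms $\eta L$, $L^2-\eta L$ and $\Gamma=L^2-\eta^2$ are nonnegative on the pseudo effective cone of $X$. In particular $-\eta^2L\le R\,\eta L^2\le R$, and $\Gamma L\le1+R$.

Let $M\le2L$ be nef and big on a model $\pi:X'\to X$. Put $a=L^2M$ and $b=LM^2$, so that $0<a\le2$ and $b\le2a$. Since $0\le\pi_*M\le2L$, we have $0\le\eta LM\le a$ and $\Gamma M\le2(1+R)$. For the form (\ref{Hodge}) with $\Theta=M$ and $h=L$, it follows that
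$$
e(\eta,\eta)\le a-\eta^2M=\Gamma M\le2(1+R),\qquad e(M,M)\le b^2/a\le8.
$$
Therefore $|\eta M^2|\le b+|e(\eta,M)|\le4+4\sqrt{1+R}$.

For $|t|<1/R$ the class $L+t\eta$ is big and is at most $2L$. By (\ref{diff}), the derivative of $\vol(L+t\eta)$ has absolute value at most $12(1+\sqrt{1+R})$. This volume is $1$ at $t=0$. It vanishes at one of $t=\pm1/R$, by the minimality of $R$. Hence $R\le12(1+\sqrt{1+R})$, that is, $R\le168$.

\emph{Step 2.} This step imitates the Alexandrov--Bakelman--Pucci argument. Let $t\ge0$ be such that $D=L-t\alpha$ is big, and let $F$ be a prime divisor. If $M\le D|_F$ is nef on a model of $F$, then $(ML)_F\le DLF\le L^2F$. So $(M^2)_F\le L^2F$ by the Hodge index theorem. Thus $\vol(D|_F)\le L^2F$, and Lemma \ref{restr} gives
$$
0\le\pp{D^2}F\le L^2F.
$$
The pairing $(x,y)\mapsto xyL$ is nondegenerate on $N^1(X)$. So there is $\eta\in N^1(X)$ with $\pp{D^2}=\eta L$ as linear forms on $N^1(X)$. By Step 1 and the hypothesis on $\alpha$,
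$$
\pp{D^2}\alpha=\alpha L\eta\le168\,\alpha L^2.
$$
Now (\ref{diff}) shows that $\vol(L-t\alpha)\ge1-504\,t\,\alpha L^2$ as long as $L-t\alpha$ is big. Hence $L-t\alpha$ is big whenever $t\ge0$ and $504\,t\,\alpha L^2<1$, which proves the theorem.
\end{proof}

In higher dimension we use a condition which survives restriction to threefolds.

\begin{Definition}
Let $L$ be a nef rational class on $X$. A class $\beta\in N^1(X)$ is \emph{$L$-positive} if $\beta+tL$ is nef for some $t\ge0$, and $(\beta L)_S\ge0$ for every extension field $K$ of $k$, every surface $S$ over $K$ and every $K$-morphism $S\to X_K$.
\end{Definition}

For such $\beta$ we have $\beta LE\Psi\ge0$ on every model, when $E$ is pseudo effective and $\Psi$ is a product of $d-3$ nef classes. So $\beta LM_1\cdots M_{d-2}$ is nonnegative and increasing in the nef classes $M_i$.

Let $\delta>0$. We call $(H;L_1,\ldots,L_{d-2})$ \emph{$\delta$-supercritical} if $H$ is nef and big, the $L_a$ are nef and rational, and, with $\Omega=L_1\cdots L_{d-2}$,
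$$
L_a\le H\quad\mbox{and}\quad L_a^2\Omega\ge\delta H^d\qquad\mbox{for all }a.
$$
This is a quantitative form of the supercritical condition of \cite{SvH}. Below, $\kappa,\kappa_1,\kappa_2$ denote constants $\ge1$ which depend only on $d$ and $\delta$.

\begin{Proposition}\label{high}
Let $d\ge3$, let $(H;L_1,\ldots,L_{d-2})$ be $\delta$-supercritical on a variety $X$, and let $\beta$ be $L_1$-positive. Then $(H^d)\,\beta\le\kappa\,(\beta H\Omega)\,H$.
\end{Proposition}

\begin{proof}
Put $L=L_1$, and normalize intersection numbers so that $H^d=1$. Let $M$ be nef, and let $\Psi$ be a product of $d-3$ nef classes, on some model. We claim that
\begin{align}
(\beta LH\Psi)(M^3\Psi)&\le3\,(\beta LM\Psi)(HM^2\Psi),\label{c1}\\
(\beta M^2\Psi)(L^3\Psi)&\le504\,(\beta L^2\Psi)(LM^2\Psi).\label{c2}
\end{align}
By continuity we may assume that the factors of $\Psi$ are ample and rational. We can then compute on a nonsingular alteration $T$ of their generic complete intersection, which is a threefold. To get (\ref{c1}), multiply Siu's inequality $(M^3)H\le3(HM^2)M$ on $T$ by $\beta L$. For (\ref{c2}), take an ample divisor $A$ on $T$, a rational $\epsilon>0$, and $t\ge0$ with $\beta+tL$ nef. The product
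$$
(\beta+t\epsilon A)(L+\epsilon A)=\beta L+\epsilon A(\beta+tL)+t\epsilon^2A^2
$$
is nonnegative on the prime divisors of $T$. Apply Theorem \ref{three} to $\beta+t\epsilon A$ and $L+\epsilon A$, multiply by $M^2$, and let $\epsilon\to0$.

For $1\le a\le d-2$ put $u_a=\beta LH^aL_{a+1}\cdots L_{d-2}$. For $a\ge2$ use (\ref{c1}) with $M=L_a$ and $\Psi=H^{a-1}L_{a+1}\cdots L_{d-2}$. Since $L_a^3\Psi\ge L_a^2\Omega\ge\delta$ and $HL_a^2\Psi\le1$, we get $u_a\le(3/\delta)u_{a-1}$. Thus
\begin{equation}\label{u}
0\le u:=\beta LH^{d-2}\le(3/\delta)^{d-3}\,\beta H\Omega.
\end{equation}

Now let $t\ge0$, and let $M\le H-t\beta$ be nef with $M^d\ge1/2$. Then $MLH^{d-2}\le LH^{d-1}-tu\le1$. Also $L^2H^{d-2}\ge L^3H^{d-3}\ge\delta$. So (\ref{rev}), with $\Theta=H^{d-2}$ and $h=L$, gives $MH^{d-1}\le2/\delta$. Two applications of (\ref{Siu}) yield
$$
M\le\lambda H,\qquad H\le\mu M,\qquad\mbox{where }\lambda=2d/\delta,\quad\mu=2d\lambda^{d-1}.
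$$
Hence $L^3M^{d-3}\ge\mu^{3-d}\delta$, $\beta L^2M^{d-3}\le\lambda^{d-3}u$ and $LM^{d-1}\le\lambda^{d-1}$. By (\ref{c2}) with $\Psi=M^{d-3}$, we obtain $\beta M^{d-1}\le\kappa_1u$.

By (\ref{diff}), the function $v(t)=\vol(H-t\beta)$ therefore satisfies $v'(t)\ge-d\kappa_1u$ whenever $t\ge0$ and $v(t)>1/2$. Since $v(0)=1$, the class $H-t\beta$ is big as long as $2d\kappa_1ut<1$. So $\beta\le2d\kappa_1uH$, and (\ref{u}) finishes the proof.
\end{proof}

\section{A stability theorem}

\begin{Theorem}\label{stab}
Let $X$ be a nonsingular variety of dimension $d\ge2$ over any field. Let $(H;L_1,\ldots,L_{d-2})$ be $\delta$-supercritical, with the $L_a$ ample. For $\xi\in N^1(X)$ put
$$
\|\xi\|=\inf\{(E+F)H\Omega\mid\xi\equiv E-F\mbox{ with $E,F$ effective $\RR$-divisors}\}.
$$
Then, with a constant $\kappa$ depending only on $d$ and $\delta$,
$$
\|\xi\|\le\kappa\,\rho(\xi),\qquad\mbox{where }\rho(\xi)=\big(2(\xi H\Omega)^2-(\xi^2\Omega)(H^2\Omega)\big)^{1/2}.
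$$
\end{Theorem}

\begin{proof}
The function $\|\cdot\|$ is a seminorm on a finite dimensional space, hence continuous. So $\|U\|=UH\Omega$ for every pseudo effective $U$. We use induction on $d$, for all fields at once.

Let $d=2$. Write $\xi=aH+\xi_0$ with $\xi_0H=0$, and define $t\ge0$ by $\xi_0^2=-t^2H^2$. The classes $tH\pm\xi_0$ have square zero and nonnegative product with $H$. By (\ref{Hodge}) they are nonnegative on all nef classes, so they are pseudo effective by (\ref{dual}). Their difference is $2\xi_0$. Hence $\|\xi\|\le(|a|+t)H^2\le\sqrt2\,\rho(\xi)$.

Let $d\ge3$, and put $L=L_1$ and $\Theta=L_2\cdots L_{d-2}$. Let $Y$ be the generic section for $nL$, as in Subsection \ref{generic}, with projections $p:\cY\to X$ and $q:\cY\to\check\PP^\ell$.

\emph{Claim. Every prime divisor $G$ of $Y$ is linearly equivalent to the restriction of a divisor $\alpha$ on $X$ with $\|\alpha\|\le2\kappa_1\,\alpha H\Omega$.}

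Since $p$ is a projective bundle over a nonsingular variety, the closure of $G$ in $\cY$ is the zero scheme of a section of $p^*\cO_X(\alpha)\otimes q^*\cO(b)$, for some $\alpha$ and some $b\ge0$. Thus $G\sim\alpha|_Y$. Locally on $X$ this section is a form of degree $b$ in the fiber coordinates. Its coefficients generate a nonzero ideal sheaf $\mathfrak a\subset\cO_X$. Let $\pi:X'\to X$ be the blow up of $\mathfrak a$, write $\mathfrak a\cO_{X'}=\cO_{X'}(-E)$, and put $\beta=\pi^*\alpha-E$.

We show that $\beta$ is $L$-positive. The class $\beta+tL$ is nef for large $t$, because $L$ is ample on $X$. Dividing our section by the equation of $E$ gives a section of $p^*\cO_{X'}(\beta)\otimes q^*\cO(b)$ on $\cY\times_XX'$ which is not identically zero on any fiber over $X'$. Let $S\to X'_K$ be a morphism from a surface, and let $h$ be the hyperplane class of $\check\PP^\ell$. Then $\cY\times_XS$ is an integral divisor of class $nL+h$ in $S\times\check\PP^\ell$, and the section is nonzero on it. Hence
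$$
0\le(\beta+bh)(nL+h)h^\ell=n\,(\beta L)_S.
$$

Proposition \ref{high} on $X'$ now gives $\beta\le tH$, where $t=\kappa_1\,\beta H\Omega/H^d\ge0$. So $U=tH+\pi_*E$ and $U-\alpha$ are pseudo effective on $X$. We have $\alpha H\Omega=\beta H\Omega+EH\Omega$, and both terms are nonnegative. As $H^2\Omega\le H^d$, it follows that $UH\Omega\le\kappa_1\,\alpha H\Omega$. Therefore $\|\alpha\|\le\|U\|+\|U-\alpha\|\le2\kappa_1\,\alpha H\Omega$, which proves the claim.

The collection $(H;L_2,\ldots,L_{d-2})$ is $\delta$-supercritical on $Y$, since
$$
(L_a^2\Theta)_Y=nL_a^2\Omega\ge n\delta H^d\ge\delta(H^{d-1})_Y.
$$
The value of $\rho$ at $\xi|_Y$ is $n\rho(\xi)$. Let $\epsilon>0$. By induction there are prime divisors $G_i$ on $Y$ and real numbers $c_i$ with
$$
\xi|_Y\equiv\sum c_iG_i,\qquad\sum|c_i|(G_iH\Theta)_Y\le n(\kappa_2\rho(\xi)+\epsilon).
$$
Let $\alpha_i$ be given by the claim, so that $(G_iH\Theta)_Y=n\,\alpha_iH\Omega$. The class $x=\xi-\sum c_i\alpha_i$ restricts to zero on $Y$. Since $d\ge3$, this gives $xL^{d-1}=x^2L^{d-2}=0$, and so $x=0$. Thus
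$$
\|\xi\|\le\sum|c_i|\,\|\alpha_i\|\le2\kappa_1(\kappa_2\rho(\xi)+\epsilon).
$$
Letting $\epsilon\to0$ completes the induction.
\end{proof}

We return to an arbitrary variety $X$ with an ample divisor $H$, and pass to the limit. The form $W$ below plays the part of the convex hull of two bodies; compare \cite[Lemma 2.9]{XZ}.

\begin{Proposition}\label{limit}
Let $A,B,L_1,\ldots,L_{d-2}\in\cP$ and $\Omega=L_1\cdots L_{d-2}$. Suppose that $L_a^2\Omega>0$ for all $a$, and that $A^2\Omega=AB\Omega=B^2\Omega>0$. Then there is a nef form $W$ such that $N_1=W-B$ and $N_2=W-A$ are pseudo effective and have the following properties.
\begin{enumerate}
\item[1)] $N_1(A+B)\Omega=N_2(A+B)\Omega=0$.
\item[2)] Let $0\le q\le d-2$, and let $\Psi$ be a product of $d-2-q$ elements of $\cP$. If $B^{q+2}\Psi>0$ and $N_1B^{q+1}\Psi=0$, then $N_1$ is $\Psi$-null. The same holds with $N_2,A$ in place of $N_1,B$.
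\end{enumerate}
\end{Proposition}

\begin{proof}
Replacing $H$ by a multiple, we may assume that $2A,2B,2L_a\le H$. Choose sequences of nef classes tending uniformly to $A,B,L_a$. Let $X_j$ be a nonsingular alteration of a model which carries their $j$-th terms. Since $H$ is big on $X_j$, we can make these terms into ample rational classes $A_j,B_j,L_{a,j}$ on $X_j$ by adding classes lying between $-H/j$ and $H/j$. All intersection numbers on $X_j$ and its models will be divided by $\deg(X_j/X)$, which does not affect Theorem \ref{stab}. The intersection numbers of $H,A_j,B_j,L_{a,j}$ then converge to those of $H,A,B,L_a$.

Put $\Omega_j=\prod_aL_{a,j}$, $H_j=H+A_j+B_j$ and $\xi_j=A_j-B_j$. There is $\delta>0$ such that $(H_j;L_{1,j},\ldots,L_{d-2,j})$ is $\delta$-supercritical for all large $j$. By hypothesis $\xi_j^2\Omega_j\to0$ and $\xi_jA_j\Omega_j\to0$. For the form (\ref{Hodge}) with $\Theta=\Omega_j$ and $h=A_j$, we thus have $e(\xi_j,\xi_j)\to0$, while $e(H_j,H_j)$ is bounded. So $\xi_jH_j\Omega_j\to0$. By Theorem \ref{stab} there are effective $\RR$-divisors $E_j,F_j$ with
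\begin{equation}\label{small}
A_j-B_j\equiv E_j-F_j,\qquad(E_j+F_j)(H+A_j+B_j)\Omega_j\to0.
\end{equation}
Their positive coefficients solve a rational linear system, so we may take them to be rational. Let $n$ clear the denominators. On the blow up of the ideal $\cO(-nE_j)+\cO(-nF_j)$, this ideal becomes $\cO(-nG_j)$ with $G_j$ effective. Replace $E_j,F_j$ by $E_j-G_j,F_j-G_j$. Then (\ref{small}) still holds, and $E_j,F_j$ are effective with disjoint supports. The class
$$
W_j=B_j+E_j\equiv A_j+F_j
$$
is nef, since no curve lies in both supports.

The numbers $W_jH\Omega_j$ are bounded. By Lemma \ref{revL}, applied on the blow up with $M=\Psi=H$, so are the numbers $W_jH^{d-1}$. Hence $W_j\le tH$ with $t$ independent of $j$, by (\ref{Siu}). The forms defined by the $W_j$ are therefore pointwise bounded. By Tychonoff's theorem they converge to a nef form $W$ along a subnet, to which we pass. Then $N_1=\lim E_j$ and $N_2=\lim F_j$ are pseudo effective.

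Suppose that $P_1,\ldots,P_{d-1}\in\cP$, and that each $P_{i,j}$ is either one of the above approximations or a nef class of $N^1(\cX)$ tending uniformly to $P_i$. Then
\begin{equation}\label{conv}
E_jP_{1,j}\cdots P_{d-1,j}\to N_1P_1\cdots P_{d-1},
\end{equation}
and likewise for $F_j$ and $N_2$. To see this, write $E_j=W_j-B_j$, and replace each $P_{i,j}$ by a fixed nef class within $\epsilon H$ of $P_i$. By the estimate (\ref{tele}) this changes both sides by $O(\epsilon)$, uniformly for large $j$. For fixed classes, (\ref{conv}) is pointwise convergence. Statement 1) follows from (\ref{small}) and (\ref{conv}).

For 2), let $M\ge H$ be a nef class of $N^1(\cX)$, and put $x_l=N_1B^{q+1-l}M^l\Psi$. We have $x_0=0$. Suppose that $x_l=0$ with $l\le q$. Let $\Psi_j$ be a product of nef classes tending uniformly to the factors of $\Psi$, and put $\Theta_j=B_j^{q-l}M^l\Psi_j$. Then $E_jB_j\Theta_j\to0$, and $B_j^2\Theta_j$ has a limit which is at least $B^{q+2}\Psi>0$. Since $E_j$ and $F_j$ are disjoint,
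$$
-E_j^2\Theta_j=E_j(B_j-A_j)\Theta_j\le E_jB_j\Theta_j.
$$
For the form (\ref{Hodge}) with $\Theta=\Theta_j$ and $h=B_j$, it follows that $e(E_j,E_j)\to0$, while $e(M,M)$ is bounded. So $x_{l+1}=\lim E_jM\Theta_j=0$.

By induction $N_1\Psi M^{q+1}=0$. Take $M=H+M_1+\cdots+M_{q+1}$ with arbitrary nef $M_i$. All terms of the expansion are nonnegative, so $N_1\Psi M_1\cdots M_{q+1}=0$. Nef classes span $N^1(\cX)$, and hence $N_1\Psi=0$. The proof for $N_2$ is the same.
\end{proof}

\section{The Minkowski equality}

From now on we use Proposition \ref{unif} to write positive products as products in $\cP$.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Put $S=\pp{D_1+D_2}$, $v=S^m\Lambda>0$ and $\tau_n=(V(D_n)/v)^{1/m}$. Fix $n$, and write $P=\pp{D_n}$ and $u_i=P^iS^{m-i}\Lambda$. The sequence $u_i$ is log concave, and it is nonincreasing because $P\le S$. Since $u_0=v$ and $u_m=\tau_n^mv$, we get $u_1\ge\tau_nv$. If $u_1=\tau_nv$, then $u_i=\tau_n^iv$ for all $i\ge1$. By superadditivity,
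$$
v\ge(\pp{D_1}+\pp{D_2})S^{m-1}\Lambda\ge(\tau_1+\tau_2)v.
$$
This proves (\ref{Mink}). Clearly 3) implies 2). If 2) holds, then $u_{i+1}=t_nu_i$ for all $i$, so $\tau_n=t_n$ and 1) holds.

Assume 1). Then $\tau_1+\tau_2=1$, and $u_i=\tau_n^iv$ for both values of $n$. We prove 2) and 3) with $t_n=\tau_n$.

Suppose that $\tau_n=0$. Then $PS^{m-1}\Lambda=0$. Lemma \ref{revL} gives $PM^{m-1}\Lambda=0$ for every nef $M\ge S$. So $P$ itself is $\Lambda$-null, which gives both assertions.

Suppose that $\tau_n>0$, and put $Q=\tau_nS$. The numbers $P^iQ^{m-i}\Lambda$ are then equal and positive. Fix nef classes $M_1,\ldots,M_{m-1}$. Choose ample rational classes $P_j,Q_j,L_{a,j}$, on models carrying the $M_i$, which tend uniformly to $P,Q,\pp{L_a}$. Let $T_j$ be the generic complete intersection of $L_{1,j},\ldots,L_{r,j}$, which has dimension $m$. By Lemma \ref{DiskP}, both $s(P_j|_{T_j},Q_j|_{T_j})$ and $s(Q_j|_{T_j},P_j|_{T_j})$ tend to $1$. Intersecting with $M_1\cdots M_{m-1}$ on $T_j$ and passing to the limit gives
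$$
P\Lambda M_1\cdots M_{m-1}=Q\Lambda M_1\cdots M_{m-1}.
$$
This is 2).

Now assume (\ref{hyp}). It holds when the $L_a$ are big, since then $\pp{L_a}\ge\epsilon S$ for some $\epsilon>0$. Proposition \ref{limit} applies with $A=P$, $B=Q$ and $\Omega=(P+Q)^{m-2}\Lambda$, and gives $P-Q=N_1-N_2$. Expanding its statement 1), we find $N_1Q^{m-1}\Lambda=N_2P^{m-1}\Lambda=0$. Its statement 2), with $q=m-2$ and $\Psi=\Lambda$, shows that $N_1$ and $N_2$ are $\Lambda$-null. This is 3).
\end{proof}

\begin{Example}\label{Ex2}
Let $X=(\PP^1)^3$, with fiber classes $h_1,h_2,h_3$. Take $m=2$ and
$$
L_1=h_1+h_2,\qquad D_1=2h_1+h_2+h_3,\qquad D_2=h_1+2h_2+h_3.
$$
Then $V(D_1)=V(D_2)=6$ and $V(D_1+D_2)=24$, so equality holds in (\ref{Mink}). The pseudo effective cone is spanned by the $h_i$, and $h_iL_1H>0$. So every $L_1$-null class restricts to zero on $X$. Since $D_1$ and $D_2$ are not proportional, 3) fails. Here $L_1^3=0$.
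\end{Example}

\begin{proof}[Proof of Theorem \ref{ThmD}]
The inequality is Lemma \ref{DiskP} for $\pp{D_1}$ and $\pp{D_2}$. The sequence $\log s_i$ is concave, so each of 1), 2) and 3) says that $s_i=c^is_0$ for some $c>0$ and all $i$. In that case (\ref{Disk}) gives $\pp{D_1}\ge c\pp{D_2}$ and $c\pp{D_2}\ge\pp{D_1}$, so 5) holds. Clearly 5) implies 1). Theorem \ref{ThmA} with $m=d$ shows that 4) implies 5).

Finally suppose that $\pp{D_1}=c\pp{D_2}$. By (\ref{diff}), $\pp{D_n^{d-1}}D_n=\vol(D_n)$. Hence
$$
(1+c)\vol(D_2)=\pp{D_2^{d-1}}(D_1+D_2)\ge\pp{D_2^{d-1}(D_1+D_2)}.
$$
By (\ref{KT}) the right side is at least $\vol(D_2)^{1-1/d}\vol(D_1+D_2)^{1/d}$. Since $\vol(D_1)=c^d\vol(D_2)$, this and (\ref{Mink}) give 4).
\end{proof}

\section{Characterization of equality in a single inequality}

Theorem \ref{ThmB} is the case $r=0$ of the next theorem. Its hypothesis on the $L_a$ is empty for $r=0$, and it holds whenever the $L_a$ are big.

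\begin{Theorem}\label{ThmE}
Let $D_1,D_2,L_1,\ldots,L_r$ be pseudo effective $\RR$-Cartier divisors on a $d$-dimensional projective variety over any field. Put $m=d-r$, $\Lambda=\pp{L_1\cdots L_r}$ and $s_j=\pp{D_1^jD_2^{m-j}}\Lambda$. Fix $1\le i\le m-1$ with $s_i>0$, and suppose that $\pp{D_1^{i-1}D_2^{m-i-1}L_a^2}\Lambda>0$ for all $a$. Then $s_i^2=s_{i-1}s_{i+1}$ if and only if
$$
\pp{D_1}-c\pp{D_2}=N_1-N_2,
$$
where $c>0$, $N_1$ is $\pp{D_1^{i-1}}\Lambda$-null and $N_2$ is $\pp{D_2^{m-i-1}}\Lambda$-null. In this case $c=s_{i+1}/s_i$.
\end{Theorem}

\begin{proof}
Suppose that such a decomposition exists. Both $N_1$ and $N_2$ are killed by $\pp{D_1^{i-1}D_2^{m-i-1}}\Lambda$. Multiplying further by $\pp{D_1}$ and by $\pp{D_2}$, we get $s_{i+1}=cs_i$ and $s_i=cs_{i-1}$.

Conversely, suppose that $s_i^2=s_{i-1}s_{i+1}$. Put $c=s_{i+1}/s_i$, $A=\pp{D_1}$, $B=c\pp{D_2}$ and $\Omega=A^{i-1}B^{m-i-1}\Lambda$. Then
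$$
A^2\Omega=AB\Omega=B^2\Omega=c^{m-i}s_i>0.
$$
So $P^2\Omega>0$ for every factor $P$ of $\Omega$, and Proposition \ref{limit} applies. It gives $A-B=N_1-N_2$ with $N_1B\Omega=N_2A\Omega=0$. Apply its statement 2) to $N_1$ with $q=m-i-1$ and $\Psi=A^{i-1}\Lambda$, and to $N_2$ with $q=i-1$ and $\Psi=B^{m-i-1}\Lambda$.
\end{proof}

\begin{Example}
Let $X$ be the blow up of $\PP^d$, $d\ge4$, at two rational points, with exceptional divisors $E_1,E_2$ and hyperplane class $h$. Put $D_1=h-E_2$ and $D_2=h-E_1$. Then $(s_0,\ldots,s_d)=(0,1,\ldots,1,0)$, so equality holds in (\ref{KT}) exactly for $2\le i\le d-2$. We have $c=1$, and we can take $N_1=E_1$ and $N_2=E_2$. Neither divisor is big. Neither of $\pm(D_1-D_2)$ is pseudo effective, so both null classes are needed.
\end{Example}

For the rest of the paper $X$ is nonsingular. Let $\pi_X$ denote restriction of forms to $N^1(X)$. If $N\in L^{d-1}(\cX)$ is pseudo effective, then $\pi_XN$ is a pseudo effective class of $N^1(X)$, and it vanishes if $NH^{d-1}=0$ \cite[Lemmas 2.1 and 2.2]{C2}. For pseudo effective $D$ we have
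\begin{equation}\label{sigma}
\pi_X\pp D=P_\sigma(D),\qquad\pp D=\pp{P_\sigma(D)}.
\end{equation}
For big $D$, the first formula is \cite[Lemma 2.9]{C2}. The second then follows from Lemma \ref{DiskP}, as $P_\sigma(D)\le D$ and the volumes agree. In general $P_\sigma(D+tH)\to P_\sigma(D)$ as $t\to0^+$ \cite[Section 2.3]{C2}. This gives the first formula. It also gives $\pp D\le\pp{P_\sigma(D+tH)}\le\pp{P_\sigma(D)+\epsilon H}$ for any $\epsilon>0$ and small $t$, and hence the second.

\begin{Lemma}\label{mov}
Let $D\in{\rm Mov}(X)$. If $N$ is $\pp{D^{d-1}}$-null, then $\pi_XN=0$.
\end{Lemma}

\begin{proof}
Choose a rational $\epsilon>0$ with $D-\epsilon H\in{\rm Mov}(X)$. It suffices to show that
$$
N\pp D^{d-1}\ge\epsilon^{d-1}NH^{d-1}
$$
for every pseudo effective difference $N$ of nef forms. The map $D\mapsto\pp D$ is increasing and homogeneous, so on the big cone it is continuous for uniform convergence. We may therefore assume that $D$ is a $\QQ$-divisor.

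For sufficiently divisible $n$, write $nD=nM_n+\Phi_n$ on the normalized blow up $X_n$ of the base ideal of $|nD|$, where $\Phi_n$ is the fixed part. Then $M_n$ is nef, $M_n\le\pp D$, and $M_n^d\to\vol(D)$ by Fujita approximation. So $M_n\to\pp D$ uniformly, by Lemma \ref{DiskP}. It thus suffices to show that $FM_n^{d-1}\ge\epsilon^{d-1}FH^{d-1}$ for each prime divisor $F$ of $X_n$.

If $F$ is exceptional over $X$, the right side is zero. Otherwise choose $G\in|n(D-\epsilon H)|$ not containing the image of $F$; this system has no fixed component for divisible $n$. Since $|n\epsilon H|$ is free, $G-\Phi_n$ is effective on $X_n$. It has class $n(M_n-\epsilon H)$ and does not contain $F$. So $M_n|_F\ge\epsilon H|_F$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
1) If the $L_a$ are ample, then a $\Lambda$-null class $N$ has $NH^{d-1}=0$, so $\pi_XN=0$. Necessity follows by applying $\pi_X$ to 3) of Theorem \ref{ThmA}. Sufficiency follows from $V(D)=V(P_\sigma(D))$, which holds by (\ref{sigma}).

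2) We may assume that $H-D_1$ and $H-D_2$ are ample. Given $E_1,E_2$ as in the statement, both have zero product with $D_1^iD_2^{d-i-1}$ and with $D_1^{i-1}D_2^{d-i}$. So $s_{i+1}=cs_i$ and $s_i=cs_{i-1}$.

Conversely, take $N_1,N_2$ from Theorem \ref{ThmB}, and put $E_n=\pi_XN_n$. These classes satisfy the required relations, and it remains to represent them by effective divisors. Since $\pp{E_1}\le E_1$, we have $\pp{E_1}D_1^{i-1}H^{d-i}=0$. As $D_1^iH^{d-i}\ge s_i>0$, Lemma \ref{revL} gives $\pp{E_1}H^{d-1}=0$. So $P_\sigma(E_1)\equiv0$, and $E_1$ is the class of the effective divisor $N_\sigma(E_1)$. The same argument applies to $E_2$.

3) Take $c,N_1,N_2$ from Theorem \ref{ThmB}. By Lemma \ref{mov}, $\pi_XN_1=0$. So (\ref{sigma}) gives
$$
D_1=P_\sigma(D_1)\le cP_\sigma(D_2)\le cD_2.
$$
Hence $s_{j+1}\le cs_j$ for all $j$, and in particular $s_0,\ldots,s_{i+1}$ are positive. By (\ref{KT}), $s_{j+1}/s_j\ge s_{i+1}/s_i=c$ for $j\le i$. So all these ratios equal $c$. If also $D_2\in{\rm Mov}(X)$, then $cD_2\le D_1$ by symmetry, and $D_1\equiv cD_2$.
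\end{proof}

\end{document}
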